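# A short proof that toric NCCRs of weakly symmetric torus quotients are derived equivalent

Claude

*Autonomous unpublished manuscript*

**Abstract.** Špenko and Van den Bergh proved that all toric noncommutative crepant resolutions of the invariant ring of a unimodular, generic, weakly symmetric torus representation are derived equivalent. We give a short proof from textbook facts. Their main step uses a structure theorem for local cohomology supported in the nullcone, together with the Hesselink–Kempf–Kirwan–Ness stratification. We replace both by an argument about the signs of the exponents of one Laurent monomial.

## 1. Introduction

Let $k$ be an algebraically closed field. Let $W$ be a representation of a torus $T$, with weights $\alpha_1,\dots,\alpha_d$. We assume throughout that $W$ is

- **(H1) unimodular:** $\sum_i\alpha_i=0$;
- **(H2) generic:** for every nonzero linear form $\lambda\colon X(T)\to\mathbb Z$, at least two indices $i$ satisfy $\lambda(\alpha_i)>0$;
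- **(H3) weakly symmetric:** for every $\alpha_i\neq0$, some $\alpha_j$ is a negative multiple of $\alpha_i$.

These are the hypotheses of [SVB, Theorem 1.3], with genericity in the numerical form given in [SVB, Definition 3.1].

Let $G$ be the lattice generated by the weights. Grade $R=\operatorname{Sym}W=k[x_1,\dots,x_d]$ by $\deg x_i=\alpha_i\in G$, and put $S=R^T=R_0$. The nonzero modules of covariants are the $S$-modules
$$M_L=\bigoplus_{\mu\in L}R_\mu ,$$
where $L$ is a finite nonempty multiset in $G$. A *toric noncommutative crepant resolution* (toric NCCR) of $S$ is an algebra $\operatorname{End}_S(M_L)$ that has finite global dimension and is a maximal Cohen–Macaulay (MCM) $S$-module. Call $\chi\in G$ *general* if it lies in no proper subspace of $G_{\mathbb R}$ spanned by weights.

**Theorem.** *All toric NCCRs of $S$ are derived equivalent. More precisely, let $\Lambda=\operatorname{End}_S(M_L)$ and $\Lambda'=\operatorname{End}_S(M_{L'})$ be toric NCCRs, and let $\chi$ be general. For $m\gg0$, the $\Lambda$-module $\operatorname{Hom}_S(M_L,M_{L'+m\chi})$ is a tilting module with endomorphism ring $\Lambda'$.*

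### Previous results

Van den Bergh [V2] conjectured that all NCCRs of a given ring are derived equivalent. This is known in dimension at most three; see [IW]. For quasi-symmetric $W$, Halpern-Leistner and Sam [HLS] showed that a particular family of NCCRs is derived equivalent to the GIT quotient stacks, and Hara and Hirano [HH] connected that family by mutations.

The first sentence of the Theorem is due to Špenko and Van den Bergh [SVB], in characteristic zero. In rank one there are also combinatorial proofs, in [SVB, §7] using an appendix by Bell, and in work of Tomonaga [To]. To my knowledge, [SVB, §§4–5] is the only earlier proof for tori of arbitrary rank.

### What is new

As in [HLS] and [SVB], we compare each NCCR with one fixed GIT quotient. The main difficulty is to show that if $R_\mu$ is MCM, then the corresponding line bundle has no higher cohomology. The proof in [SVB, §4] has four stages:

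1. It invokes the filtration from [V1] of local cohomology supported in the nullcone.
2. It identifies the topological spaces in that filtration as spheres and deduces a criterion for $R_\mu$ to be MCM.
3. It dualizes the criterion, using Knop's computation of the canonical module.
4. It runs an induction over the Hesselink–Kempf–Kirwan–Ness strata.

Our proof of this step, Proposition 2, uses none of these. A nonzero cohomology class gives a Laurent monomial. Serre vanishing shows that the signs of its exponents are governed by a linear form. That form gives an ideal of $S$ along which $R_\mu$ has too little depth.

We also prove generation directly from classical Grothendieck duality, where [SVB] quotes an indecomposability theorem for toric Deligne–Mumford stacks from [SV, Appendix A]. The proof works in every characteristic, and the tilting module is a by-product.

Some ingredients are known. Lemma 1 is standard (compare [To]). Observation (2) below comes from [EMS], and the cone in Proposition 2 is a translate of a "forbidden cone" of [BHu]. The splitting argument in §5 is the usual Calabi–Yau argument of [BKR]. We prove all of these in the form needed.

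### Standard facts used

**(F1) Serre vanishing** [BS]. If $A$ is a noetherian $\mathbb N$-graded ring and $N$ is a finitely generated graded module, then $H^*_{A_+}(N)_m=0$ for $m\gg0$.

**(F2) Depth** [BH, BS]. If $M$ is MCM over an affine domain $A$, then $H^p_J(M)=0$ for $p<\operatorname{ht}J$. If $A$ is Gorenstein, then also $\operatorname{Ext}^{>0}_A(M,A)=0$.

**(F3) Toric varieties** [Da]. A normal toric variety is Cohen–Macaulay, and the sum of its toric prime divisors is anticanonical.

**(F4) Grothendieck duality** [Ha]. Let $Y\to\operatorname{Spec}S$ be a projective morphism of Cohen–Macaulay varieties of the same dimension, both with trivial canonical sheaf. For $\mathcal F\in D^b(\operatorname{coh}Y)$,
$$R\Gamma\big(Y,R\mathcal Hom(\mathcal F,\mathcal O_Y)\big)\cong R\operatorname{Hom}_S\big(R\Gamma(Y,\mathcal F),S\big).$$

**(F5) Tilting** [Hap, Ke]. Let $\mathcal E$ be an object of an abelian category with $\operatorname{Ext}^{>0}(\mathcal E,\mathcal E)=0$, and let $\Lambda=\operatorname{End}\mathcal E$. Then $-\otimes_\Lambda\mathcal E$ identifies $K^b(\operatorname{proj}\Lambda)$ with the thick subcategory $\langle\mathcal E\rangle$ that $\mathcal E$ generates in the derived category. A tilting module over a ring gives a derived equivalence between that ring and the module's endomorphism ring.

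## 2. Set-up

Let $s=\operatorname{rank}G$. If $s=0$, toric NCCRs are matrix rings over $S$ and the Theorem is trivial. So assume $s\ge1$.

For $a\in\mathbb Z^d$ put $\deg a=\sum a_i\alpha_i$. By (H1), the monomial $w=x_1\cdots x_d$ lies in $S$. The ring $S[1/w]$ is the group algebra of $\ker(\deg)$, so $\dim S=d-s$.

**Lemma 1.** *Every $R_\mu$ is nonzero. If $f$ is a monomial, possibly $1$, and $R'=R[1/f]$, then multiplication gives $R'_{\nu-\mu}\cong\operatorname{Hom}_{R'_0}(R'_\mu,R'_\nu)$.*

*Proof.* Fix $i$. The $\alpha_j$ with $j\ne i$ generate the group $G$ by (H1), and they lie in no closed half-space by (H2). Hence they generate $G$ as a monoid. So $R_\mu$ contains a monomial $v_i$ not involving $x_i$.

Let $\varphi\colon R'_\mu\to R'_\nu$ be $R'_0$-linear, and choose $0\neq z\in R_{-\mu}$. For $v,v'\in R'_\mu$ we have $zv'\varphi(v)=\varphi(zvv')=zv\varphi(v')$. Thus $\varphi$ is multiplication by a rational function $h$. Each $hv_i$ lies in the factorial ring $R'$, and the $v_i$ have no common factor. Therefore $h\in R'_{\nu-\mu}$. ∎

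Fix a general $\chi$. The graded ring $A=\bigoplus_{m\ge0}R_{m\chi}$ is generated over $S$ by finitely many monomials $f_1,\dots,f_r$ with degrees in $\mathbb Z_{>0}\chi$. Put
$$B=(f_1,\dots,f_r)\subset R,\qquad U=\operatorname{Spec}R\setminus V(B).$$
Thus $U$ is the semistable locus.

Call $\mu\in G$ **good** if $H^*_B(R)_\mu=0$. Equivalently, $H^0(U,\mathcal O)_\mu=R_\mu$ and $H^{>0}(U,\mathcal O)_\mu=0$. Applying (F1) to the finitely generated $A$-module $\bigoplus_{m\ge0}R_{\mu+m\chi}$ gives:

> **(1)** For every $\mu\in G$, the degree $\mu+m\chi$ is good for $m\gg0$.

## 3. Cohen–Macaulay degrees are good

For $a\in\mathbb Z^d$ let $\operatorname{neg}(a)=\{i:a_i<0\}$. If $g$ is a monomial, the component of $R[1/g]$ in multidegree $a$ is $kx^a$ when $x_i\mid g$ for all $i\in\operatorname{neg}(a)$, and is zero otherwise. Local cohomology with support in a monomial ideal is computed by a Čech complex made of such localizations. Hence:

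> **(2)** For a monomial ideal $J\subset R$, the space $H^p_J(R)_a$ depends on $a$ only through $\operatorname{neg}(a)$. It does not change if we substitute $x_i=1$, for all $i\notin\operatorname{neg}(a)$, in the monomial generators of $J$.

**Proposition 2.** *If $R_\mu$ is an MCM $S$-module, then $\mu$ is good.*

*Proof.* Suppose $H^p_B(R)_a\ne0$ for some $p$ and some $a$ with $\deg a=\mu$.

*Step 1: a linear form.* Put $\varepsilon_i=-1$ if $a_i<0$, and $\varepsilon_i=1$ otherwise. Let $K\subset G_{\mathbb R}$ be the cone generated by the $\varepsilon_i\alpha_i$.

If $\chi\in K$, then $m\chi=\deg c$ for some $m>0$ and some $c\in\mathbb Z^d$ with all $\varepsilon_ic_i\ge0$. Then $\operatorname{neg}(a+nc)=\operatorname{neg}(a)$ for all $n\ge0$. By (2), no $\mu+nm\chi$ is good, which contradicts (1).

So the full-dimensional cone $K$ is not all of $G_{\mathbb R}$, and it has a facet. Let $\lambda$ be an integral inward normal to that facet. Partition the indices into $I_-,I_0,I_+$ according to the sign of $\lambda(\alpha_i)$. The weights indexed by $I_0$ span the hyperplane $\ker\lambda$. Since $\lambda(\varepsilon_i\alpha_i)\ge0$ for all $i$,
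$$I_-\subset\operatorname{neg}(a)\subset I_-\cup I_0 .$$

*Step 2: an ideal of height greater than $|I_-|$.* Let $J\subset S$ be the ideal spanned by the invariant monomials that involve a variable from $I_-$. Applying $\lambda$ to its degree shows that any other invariant monomial involves only variables from $I_0$. The exponents of these other monomials lie in a lattice of rank $|I_0|-(s-1)$, so $\dim S/J\le|I_0|-(s-1)$. Since $|I_+|\ge2$ by (H2),
$$\operatorname{ht}J\ \ge\ (d-s)-(|I_0|-s+1)\ =\ |I_-|+|I_+|-1\ >\ |I_-|.$$
By (F2),
$$H^{|I_-|}_{JR}(R)_\mu=H^{|I_-|}_J(R_\mu)=0. \tag{3}$$

*Step 3: a nonzero class in this group.* For each $i$, choose an invariant monomial $u_i$ as follows. If $\alpha_i=0$, take $u_i=x_i$. Otherwise use (H3) to take $u_i=x_i^{e}x_j^{e'}$, where $e,e'>0$ and $\alpha_j$ is a negative multiple of $\alpha_i$. Note that $i\in I_0$ forces $j\in I_0$, and $i\in I_-$ forces $j\in I_+$.

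Multiply $x^a$ by a high power of $\prod_{i\in I_0}u_i$. This gives $x^b$ with $\deg b=\mu$ and $\operatorname{neg}(b)=I_-$.

Now substitute $x_j=1$, for all $j\notin I_-$, in the generators of $JR$. The resulting ideal is contained in $\mathfrak p=(x_i:i\in I_-)$. For each $i\in I_-$ it contains a power of $x_i$, namely the image of $u_i\in J$. So its radical is $\mathfrak p$, and (2) gives
$$H^{|I_-|}_{JR}(R)_b\cong H^{|I_-|}_{\mathfrak p}(R)_b=k .$$
The last equality holds because, in multidegree $b$, only the last term of the Čech complex on $(x_i)_{i\in I_-}$ is nonzero. This contradicts (3). ∎

## 4. Orthogonality is symmetric

From now on, a *complex* means a bounded complex of finitely generated graded projective $R$-modules. These modules are the summands of finite sums of the shifts $R(\mu)$, where $R(\mu)_\nu=R_{\mu+\nu}$. Write $C^\vee$ for the $R$-dual of a complex $C$.

Let $D$ be the bounded derived category of $T$-equivariant quasi-coherent sheaves on $U$. A complex $C$ restricts to an object $\widetilde C$ of $D$, and we write $\mathcal O(\mu)$ for the restriction of $R(\mu)$. Since taking the degree zero part is exact,
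$$\operatorname{Hom}^*_D(\widetilde C,\widetilde{C'})=H^*\big(U,\widetilde{C^\vee\otimes_R C'}\big)_0 . \tag{4}$$

**Lemma 3.** *If $\operatorname{Hom}^*_D(\widetilde C,\widetilde{C'})=0$, then $\operatorname{Hom}^*_D(\widetilde{C'},\widetilde C)=0$.*

*Proof.* The variety $Y=\operatorname{Proj}A$ is projective over $\operatorname{Spec}S$. It is covered by the charts $\operatorname{Spec}R[1/f]_0$ with $f\in\{f_1,\dots,f_r\}$. For a graded $R$-module $Q$, let $\overline Q$ be the sheaf on $Y$ whose sections on these charts are $Q[1/f]_0$.

*Both $Y$ and $\operatorname{Spec}S$ are Gorenstein with trivial canonical sheaf.* Each of the rings $S$ and $R[1/f]_0$ is spanned by the $x^a$ with $a\in\ker(\deg)$ satisfying certain of the inequalities $a_i\ge0$. So both varieties are normal and toric, with open torus $\operatorname{Spec}S[1/w]$. The order of $x^a$ along a given toric prime divisor is $a_i/e$, for some index $i$ and some positive integer $e$. Taking $x^a=w$ shows that $e=1$. Hence $\operatorname{div}(w)$ is the sum of the toric prime divisors, and (F3) gives the claim.

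*Each $\overline{R(\mu)}$ is MCM.* Put $R'=R[1/f]$. Since $\chi$ is general, the weights of the variables dividing $f$ span $G_{\mathbb R}$. So $R'$ has homogeneous units $t_1,\dots,t_s$ with linearly independent degrees. These degrees generate a subgroup of finite index in $G$. Hence the regular domain $R'$ is finite, and therefore MCM, over the Laurent polynomial ring $R'_0[t_1^{\pm1},\dots,t_s^{\pm1}]$. Its direct summand $R'_\mu[t_1^{\pm1},\dots,t_s^{\pm1}]$ is MCM too. So $R'_\mu$ is MCM over $R'_0$.

By Lemma 1 and (F2), the natural map
$$\overline{Q^\vee}\longrightarrow R\mathcal Hom(\overline Q,\mathcal O_Y)$$
is therefore an isomorphism for $Q=R(\mu)$, and hence for every complex $Q$. By (F4), $H^*(Y,\overline Q)=0$ implies $H^*(Y,\overline{Q^\vee})=0$.

Finally, $H^*(Y,\overline Q)=H^*(U,\widetilde Q)_0$ for every complex $Q$, because the same Čech complex computes both. Take $Q=C^\vee\otimes_R C'$ and use (4). ∎

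## 5. Proof of the Theorem

Let $\mathcal D\subset D$ be the thick subcategory generated by all the $\mathcal O(\nu)$. We show that $D^b(\operatorname{mod}\Lambda)\simeq\mathcal D$ for every toric NCCR $\Lambda=\operatorname{End}_S(M_L)$. We use right modules, and $\operatorname{Hom}_{\rm gr}$ denotes degree-preserving $R$-linear maps.

**The embedding.** Put $E=\bigoplus_{\mu\in L}R(\mu)$ and $\mathcal E=\widetilde E$. By Lemma 1,
$$\Lambda=\bigoplus_{\mu,\mu'\in L}R_{\mu'-\mu}=\operatorname{End}_{\rm gr}(E).$$
Since $\Lambda$ is MCM, Proposition 2 shows that all the differences $\mu'-\mu$ are good. In particular $0$ is good. By (4), $\operatorname{End}\mathcal E=\Lambda$ and $\operatorname{Ext}^{>0}(\mathcal E,\mathcal E)=0$. Since $\Lambda$ is noetherian of finite global dimension, (F5) gives an equivalence
$$\Phi\colon D^b(\operatorname{mod}\Lambda)=K^b(\operatorname{proj}\Lambda)\ \xrightarrow{\ \sim\ }\ \langle\mathcal E\rangle\subset\mathcal D .$$

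**Generation.** Call $\nu\in G$ *large* if $\nu-\mu$ is good for all $\mu\in L$. For such $\nu$, consider the nonzero finitely generated $\Lambda$-module
$$V_\nu=\operatorname{Hom}_{\rm gr}(E,R(\nu))=\operatorname{Hom}_S(M_L,R_\nu).$$
Choose a finite resolution $P\to V_\nu$ by finitely generated projectives. Let $C$ be the cone of the evaluation map $P\otimes_\Lambda E\to R(\nu)$. In $D$ we get a triangle
$$\Phi(V_\nu)\longrightarrow\mathcal O(\nu)\longrightarrow\widetilde C\longrightarrow\Phi(V_\nu)[1].$$

The terms of $E^\vee\otimes_R C$ are summands of sums of modules $R(\rho)$ with $\rho$ good. By (4), $\operatorname{Hom}^*_D(\mathcal E,\widetilde C)$ is therefore the cohomology of $\operatorname{Hom}_{\rm gr}(E,C)$. This complex is the cone of $P\to V_\nu$, so it is exact.

Lemma 3 now gives $\operatorname{Hom}^*_D(\widetilde C,\mathcal E)=0$. As $\Phi(V_\nu)\in\langle\mathcal E\rangle$, the last arrow of the triangle vanishes, and $\mathcal O(\nu)\cong\Phi(V_\nu)\oplus\widetilde C$. But $\operatorname{End}\mathcal O(\nu)=S$ has no nontrivial idempotents, and $\Phi(V_\nu)\ne0$. So $\widetilde C=0$, that is,
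$$\Phi(V_\nu)\cong\mathcal O(\nu)\qquad\text{for all large }\nu. \tag{5}$$

Now let $\nu$ be arbitrary. The monomials $f_1^m,\dots,f_r^m$ have no common zero on $U$. Their Koszul complex gives an exact sequence
$$0\to\mathcal O(\nu)\to\mathcal K^1\to\dots\to\mathcal K^r\to0,$$
in which each $\mathcal K^p$ is a sum of sheaves $\mathcal O(\nu+m'\chi)$ with $m'\ge m$. For $m\gg0$, all these degrees are large by (1). So $\mathcal O(\nu)\in\langle\mathcal E\rangle$ by (5).

Thus $D^b(\operatorname{mod}\Lambda)\simeq\langle\mathcal E\rangle=\mathcal D$. Since $\mathcal D$ does not depend on $\Lambda$, all toric NCCRs are derived equivalent.

**The tilting module.** By Lemma 1, $L'+m\chi$ defines the same algebra $\Lambda'$ as $L'$. By what we have proved, $\mathcal E'=\bigoplus_{\nu\in L'+m\chi}\mathcal O(\nu)$ generates $\mathcal D$, has no higher self-extensions, and has endomorphism ring $\Lambda'$. For $m\gg0$, (1) and (5) give
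$$\mathcal E'\cong\Phi\big(\operatorname{Hom}_S(M_L,M_{L'+m\chi})\big).$$
Hence $\operatorname{Hom}_S(M_L,M_{L'+m\chi})$ is a tilting $\Lambda$-module with endomorphism ring $\Lambda'$. In particular, the unbounded derived categories of $\Lambda$ and $\Lambda'$ are equivalent as well. ∎

**Remark.** Every equivariant coherent sheaf on $U$ comes from a finitely generated graded $R$-module, and such a module has a finite graded projective resolution. So $\mathcal D=D^b(\operatorname{coh}[U/T])$, and the proof also recovers the equivalence with the GIT quotient stack in [SVB, Proposition 5.1].
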